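\documentclass[10pt, oneside]{amsart}
\usepackage[hscale=0.8, top=0.8in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\newcommand{\arr}{\longrightarrow}
\newcommand{\bs}{{\scriptscriptstyle\blacksquare}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\nuc}{\mathrm{Nuc}}
\newcommand{\qcoh}{\mathrm{QCoh}}
\newcommand{\prl}{\mathrm{Pr}^{L}_{\mathrm{st}}}
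\newcommand{\prd}{\mathrm{Pr}^{\mathrm{dual}}_{\mathrm{st}}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uhom}{\underline{Hom}}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of adelic descent for nuclear modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Konovalov's adelic descent theorem for continuous localizing invariants.
\end{abstract}
\maketitle

\section{Introduction}

Fix a $d$-dimensional scheme $X$ of finite type over $\Z$. To each tuple $0\le k_0<\ldots<k_m\le d$, Brav and Konovalov (\cite{BK}, Theorem 3.2.1) attach a solid adelic ring
\begin{equation}\label{eq-adeles}
L_{k_0}\ldots L_{k_m}\OO_X\;\simeq\;
\prod_{x_m\in X}\Bigl(\ldots\prod_{x_1\in\cl{x_2}}\Bigl(\prod_{x_0\in\cl{x_1}}(\OO_X)^\wedge_{x_0}\Bigr)^\wedge_{x_1}\ldots\Bigr)^\wedge_{x_m}.
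\end{equation}
Here $x_i$ runs over points whose closure has dimension $k_i$, and $(-)^\wedge_x$ is the completed localization at $x$. Together with $\OO_X$, these rings form a cube of commutative algebras in the category $\qcoh(X_\bs)$ of solid quasi-coherent sheaves. Taking nuclear modules in the sense of Clausen and Scholze gives a cube of dualizable categories. Konovalov proved that accessible localizing invariants turn it into a limit cube (\cite{Kon}, Theorem 3.0.1).

This note contains a shorter proof, see Theorem \ref{thm-main}. We filter every category in the cube by dimension of support. The $k$-th graded piece is cut out by tensoring with an ordinary quasi-coherent complex $E_k$, and two observations finish the argument. First, $E_k\otimes-$ inverts all the edges of the cube of rings in direction $k$. Second, any map of solid algebras inverted by $E_k\otimes-$ induces an equivalence on the $k$-th graded pieces of the nuclear categories. The reason is that nuclearity over an algebra $R$ is tested by the objects $\uhom(P,R)$ with $P$ compact, and $E_k\otimes\uhom(P,R)\simeq\uhom(P,E_k\otimes R)$. Each graded piece of the cube is thus constant in one direction.

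The closest earlier arguments are those of Kim \cite{Kim1}, for perfect modules over the classical adeles, and of Konovalov \cite{Kon}. Both use the filtration by dimension of support, which extends the excision argument of Thomason and Trobaugh \cite{TT}, and we take it from them. We build the cube by alternating localizations and completions, as is usual for fracture cubes \cite{AB}. Kim carries out such a construction on dualizable categories themselves in \cite{Kim2}, Theorem 1.1, and obtains descent for a different cube. For the completion of a ring at one ideal, the analogue of our second observation underlies the formal gluing square of Clausen and Scholze, recalled in the introduction to \cite{Kim2}.

The proof in \cite{Kon} first reduces to affine $X$ through Zariski descent for the nuclear categories. It then writes the vertices as relative tensor products of categories, and analyzes these using rigidity, idempotence of nuclear categories over completions, and a comparison with ultrasolid analytic ring structures. The second observation (Proposition \ref{prop-excision}) makes all of these steps unnecessary. The two proofs share one external input, the theorem of \cite{BK} that solid tensor products preserve completeness. Our proof of Theorem \ref{thm-main} uses it once, to check that the cube lies in the domain of a localizing invariant. The descent argument itself does not use it.

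\medskip
\noindent\textbf{Plan of the paper.}
Section 2 recalls nuclear objects, describes the adelic cube, and checks dualizability. Section 3 proves the theorem, and then derives the categorical version and the version for other filtrations.

\ssec{Notation and conventions}

\sssec{}
Categories are $\infty$-categories, all operations are derived, and $\Hom$ is the mapping spectrum. Algebras are commutative. A functor is continuous if it preserves colimits, and strongly continuous if it has a continuous right adjoint. We write $\prl$ for presentable stable categories with continuous functors, and $\prd$ for the dualizable ones with strongly continuous functors. Compactly generated stable categories are dualizable, and dualizability passes to retracts in $\prl$, see \cite{Ef1}.

\sssec{}\label{sssec-solid}
Put $\CC=\qcoh(X_\bs)$, with unit $\OO$, tensor product $\otimes$ and inner Hom $\uhom$. As in \cite{Kon}, we use light solid modules. We take the following foundational facts from \cite{Sch1} and \cite{BK}.

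The category $\CC$ is compactly generated, and $\CC^\omega$ contains $\OO$ and is closed under $\otimes$. There is a continuous symmetric monoidal functor $\qcoh(X)\to\CC$, compatible with restriction to open subsets, which we omit from the notation. The restrictions $\CC\to\Mod_{A_\bs}$ to affine opens $\operatorname{Spec}A\subseteq X$ are jointly conservative. They preserve limits, colimits, $\otimes$, $\uhom$ and compact objects. Finally, $\Mod_{A_\bs}$ has the compact projective generator $\prod_\N A$, and
\[
\textstyle\prod_\N A\otimes\prod_\N A\simeq\prod_{\N\times\N}A,\qquad \uhom(\prod_\N A,A)\simeq\bigoplus_\N A .
\]

\sssec{}
For $P\in\CC^\omega$, $G\in\qcoh(X)$ and $M\in\CC$, the natural map
\begin{equation}\label{eq-linear}
G\otimes\uhom(P,M)\;\arr\;\uhom(P,G\otimes M)
\end{equation}
is an isomorphism. Indeed, this holds when $G$ is perfect, since $G$ is then dualizable. Perfect complexes generate $\qcoh(X)$ under colimits, and $\uhom(P,-)$ is continuous because $P\otimes-$ preserves compact objects.

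\section{Preliminaries}

\ssec{Nuclear objects}

\sssec{}
Let $\DD$ be a compactly generated stable closed symmetric monoidal category with compact unit. Put $P^\vee=\uhom(P,1)$ and consider
\[
\nu_{P,M}\colon\Hom(1,P^\vee\otimes M)\arr\Hom(P,M).
\]
Maps $P\to M$ in the image of $\pi_0\nu_{P,M}$ are called trace-class. An object $M$ is nuclear if $\nu_{P,M}$ is an isomorphism for all compact $P$, or equivalently, if all maps from compact objects to $M$ are trace-class. The full subcategory $\nuc(\DD)$ of nuclear objects is stable and closed under colimits. It is generated under colimits by the basic nuclear objects, that is, the sequential colimits of compact objects along trace-class maps. See \cite{CS}, Lecture 8, and \cite{Sch2}, Lecture 13.

The next lemma is known (\cite{AM}, Lemma 3.32; \cite{Ef2}, section 1.5). We include a proof for convenience.

\begin{lemma}\label{lem-adjoint}
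If $Q^\vee$ is nuclear for every $Q\in\DD^\omega$, then the inclusion $\nuc(\DD)\subseteq\DD$ is strongly continuous.
\end{lemma}
\begin{proof}
Define a continuous functor $\tau\colon\DD\to\DD$ by $\Hom(P,\tau M)=\Hom(1,P^\vee\otimes M)$ for $P\in\DD^\omega$. The maps $\nu$ give a natural map $\tau M\to M$. Like every continuous functor from $\DD$ to spectra, $\Hom(1,-\otimes M)$ is a filtered colimit of functors $\Hom(Q_i,-)$ with $Q_i$ compact. Since $\Hom(Q_i,P^\vee)\simeq\Hom(P,Q_i^\vee)$, we get $\tau M\simeq\colim Q_i^\vee$, so $\tau M$ is nuclear.

To see that $\tau$ is right adjoint to the inclusion, it remains to show that $\Hom(N,\tau M)\to\Hom(N,M)$ is invertible for a basic nuclear $N=\colim P_n$. This map is the limit of the maps $\nu_{P_n,M}$. Lift the transition maps to $w_n\colon1\to P_n^\vee\otimes P_{n+1}$. Then the maps
\[
\Hom(P_{n+1},M)\arr\Hom(1,P_n^\vee\otimes M),\qquad g\mapsto(\mathrm{id}\otimes g)\circ w_n,
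\]
composed with $\nu$ on either side, give the transition maps of the two towers. Hence the limits agree.
\end{proof}

\sssec{}
For an algebra $R$ in $\CC$, let $\Mod_R$ be the category of $R$-modules in $\CC$, and put $\nuc(R)=\nuc(\Mod_R)$. This is $\nuc(R,X_\bs)$ in the notation of \cite{Kon}, and $\nuc(\OO)=\nuc(X_\bs)$. The modules $R\otimes P$ with $P\in\CC^\omega$ generate $\Mod_R^\omega$ as a thick subcategory, and $(R\otimes P)^\vee=\uhom(P,R)$. So an $R$-module $M$ is nuclear if and only if
\begin{equation}\label{eq-nuclear}
\Hom\bigl(\OO,\uhom(P,R)\otimes_RM\bigr)\;\arr\;\Hom(P,M)
\end{equation}
is an isomorphism for all $P\in\CC^\omega$.

Replacing $P$ by $P\otimes K^\vee$ shows that $\nuc(R)$ is closed under tensoring with a perfect complex $K$, and hence with any object of $\qcoh(X)$. Base change along $R\to R'$ preserves basic nuclear objects, so it gives a continuous $\qcoh(X)$-linear functor $\nuc(R)\to\nuc(R')$.

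\ssec{Completions and the adelic rings}

\sssec{}
Let $T\subseteq X$ be closed under specialization. Local cohomology gives a fiber sequence $\Ga_T\to\OO\to U_T$ in $\qcoh(X)$, where $U_T$ is an idempotent algebra. A complex $G$ is supported on $T$, meaning that its stalks outside $T$ vanish, if and only if $U_T\otimes G=0$. Such complexes, among them $\Ga_T$, are generated under colimits by perfect complexes supported on $T$. See \cite{AJS} and \cite{BF}. In particular,
\[
\Ga_T\otimes U_{T'}=0,\qquad\Ga_T\otimes\Ga_{T'}\simeq\Ga_T,\qquad U_T\otimes U_{T'}\simeq U_{T'}\qquad\text{for }T\subseteq T'.
\]

An object $M\in\CC$ is $T$-complete if $\uhom(U_T,M)=0$. The completion $M^\sim_T=\uhom(\Ga_T,M)$ is $T$-complete. The map $M\to M^\sim_T$ is inverted by $\Ga_T\otimes-$, because its fiber $\uhom(U_T,M)$ is a $U_T$-module. A $T$-complete object killed by $\Ga_T$ is a $T$-complete $U_T$-module, hence zero. Thus $\Ga_T\otimes-$ detects isomorphisms between $T$-complete objects, and completion is the localization at the maps inverted by $\Ga_T\otimes-$. In particular, it is lax symmetric monoidal.

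\sssec{}
Write $\dim x=\dim\cl{x}$, and let $S_k=\{x\in X:\dim x\le k\}$, so that $S_{-1}=\emptyset$ and $S_d=X$. Put
\[
\Ga_k=\Ga_{S_k},\qquad U_k=U_{S_k},\qquad E_k=\Ga_k\otimes U_{k-1},\qquad \La_kM=(U_{k-1}\otimes M)^\sim_{S_k}.
\]
For a subset $I=\{k_0<\ldots<k_m\}$ of $\{0,\ldots,d\}$, put
\[
\Ad_I=\La_{k_m}\cdots\La_{k_0}\OO,\qquad\Ad_\emptyset=\OO .
\]
The monoidal transformations $\mathrm{id}\to\La_k$ make $I\mapsto\Ad_I$ a cube of algebras in $\CC$. Descent will follow from this property of its edges.

\begin{lemma}\label{lem-edges}
For $k\notin I$, the functor $E_k\otimes-$ inverts $\Ad_I\to\Ad_{I\cup\{k\}}$.
\end{lemma}
\begin{proof}
For $j\ge k$ we have $E_k\simeq E_k\otimes\Ga_j$, and so $E_k\otimes\La_jM\simeq E_k\otimes U_{j-1}\otimes M$. This is $E_k\otimes M$ for $j=k$ and zero for $j>k$. If $I$ has an element greater than $k$, then $E_k$ therefore kills both rings. Otherwise our map is $\Ad_I\to\La_k\Ad_I$, and the case $j=k$ applies.
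\end{proof}

\sssec{}
We now match $\Ad_I$ with (\ref{eq-adeles}). Let $\OO_x\in\qcoh(X)$ be the push-forward of the structure sheaf of $\operatorname{Spec}\OO_{X,x}$. It is an idempotent algebra, and $G\otimes\OO_x$ is the push-forward of the stalk $G_x$ for $G\in\qcoh(X)$. The completed localization in (\ref{eq-adeles}) is $M^\wedge_x=(\OO_x\otimes M)^\sim_{\cl{x}}$.

\begin{lemma}\label{lem-product}
There is a natural isomorphism $\La_kM\simeq\prod_{\dim x=k}M^\wedge_x$, which respects algebra structures.
\end{lemma}
\begin{proof}
Each $M^\wedge_x$ is an $S_k$-complete $U_{k-1}$-module, so the universal properties of localization and completion give a map $\La_kM\to\prod M^\wedge_x$ respecting algebra structures. Both sides are $S_k$-complete. It therefore suffices to show that the map is inverted by $K\otimes-$ for every perfect $K$ supported on $S_k$.

A point $x$ of dimension $k$ lies in the support of $K$ only if it is one of the finitely many generic points of that support. Hence $K\otimes\OO_x$ vanishes for almost all such $x$, and is always supported on $\cl{x}$. The fiber of $\OO_x\otimes M\to M^\wedge_x$ is a module over $\OO_x\otimes U_{\cl{x}}$, so $K$ kills it. As $K\otimes-$ commutes with products, our map becomes
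\[
\Bigl(K\otimes U_{k-1}\arr\bigoplus_{\dim x=k}K\otimes\OO_x\Bigr)\otimes M .
\]
The arrow in parentheses is a map of $U_{k-1}$-modules which is invertible on stalks outside $S_{k-1}$. So it is invertible.
\end{proof}

If $K$ is perfect and supported on $\cl{y}$, it kills $M^\wedge_x$ for $x\notin\cl{y}$, and hence any product of such objects. So $(-)^\wedge_y$ also kills such a product. Iterating Lemma \ref{lem-product} and discarding these factors, we obtain
\[
\Ad_I\;\simeq\;L_{k_0}\ldots L_{k_m}\OO_X .
\]
These algebras are idempotent, as the next proof will show. Idempotent algebras form a poset, so a cube of them is determined by its vertices. Our cube is thus the one in \cite{BK} and \cite{Kon}.

\ssec{Dualizability of the nuclear categories}

Before applying a localizing invariant, we must know that the cube lies in $\prd$. We use the following result of Brav and Konovalov.

\begin{theorem}[\cite{BK}, Corollary A.2.7]\label{thm-BK}
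Let $A$ be of finite type over $\Z$ and let $T\subseteq\operatorname{Spec}A$ be closed under specialization. For eventually connective $M,N\in\Mod_{A_\bs}$, the map $M^\sim_T\otimes N^\sim_T\to(M\otimes N)^\sim_T$ is an isomorphism. In particular, if $M$ and $N$ are also $T$-complete, then so is $M\otimes N$.
\end{theorem}

\begin{proposition}[cf.\ \cite{Kon}, section 2.3]\label{prop-dualizable}
The categories $\nuc(\Ad_I)$ are dualizable, and the base change functors between them are strongly continuous.
\end{proposition}
\begin{proof}
We claim that, for $R=\Ad_I$ and $P,Q\in\CC^\omega$, the multiplication map
\[
\mu_R\colon\uhom(P,R)\otimes\uhom(Q,R)\;\arr\;\uhom(P\otimes Q,R)
\]
is invertible. By \ref{sssec-solid}, we may check this in $\Mod_{A_\bs}$, with $P=Q=\prod_\N A$.

There each $\Ad_I$ is eventually connective. Indeed, $U_{k-1}$ is a bounded complex. Also, since $A$ is countable, $M^\sim_T$ is a sequential limit of completions at ideals, each of which is a sequential limit of Koszul complexes on $M$, and a sequential limit lowers connectivity by at most one. As $\uhom(P,-)$ is t-exact, $\uhom(P,\Ad_I)$ is eventually connective too.

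We induct on $|I|$. For $R=A$, the claim follows from the formulas in \ref{sssec-solid}. Suppose that it holds for $R=\Ad_I$, and let $R'=\La_kR$ with $k$ greater than all elements of $I$. The objects $\uhom(-,R')$ are $S_k$-complete, so both sides of $\mu_{R'}$ are $S_k$-complete by Theorem \ref{thm-BK}. By (\ref{eq-linear}), the algebra maps $R\to U_{k-1}\otimes R\to R'$ identify
\[
E_k\otimes\mu_R\;\simeq\;\Ga_k\otimes\mu_{U_{k-1}\otimes R}\;\simeq\;\Ga_k\otimes\mu_{R'} .
\]
Hence $\mu_{R'}$ is invertible, which proves the claim.

The case $P=Q=\OO$ says that $R=\Ad_I$ is idempotent, so $\otimes_R$ agrees with $\otimes$ on $R$-modules. Therefore $\Hom(\OO,\mu_R)$ is the map (\ref{eq-nuclear}) for $M=\uhom(Q,R)$. It follows that the duals of compact $R$-modules are nuclear. By Lemma \ref{lem-adjoint}, the inclusion $\nuc(R)\subseteq\Mod_R$ has a continuous right adjoint $\tau$. So $\nuc(R)$ is a retract of $\Mod_R$, hence dualizable. The right adjoint to a base change functor out of $\nuc(R)$ is restriction of scalars followed by $\tau$, which is continuous.
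\end{proof}

\section{The main theorem}

Let $F\colon\prd\to\E$ be a localizing invariant with values in a stable category. This means that $F(0)=0$ and that $F$ takes $\DD'\to\DD\to\DD/\DD'$ to a fiber sequence for every fully faithful $\DD'\to\DD$ in $\prd$. We do not need $F$ to be accessible.

\begin{theorem}[Konovalov]\label{thm-main}
Base change induces an isomorphism
\[
F\bigl(\nuc(X_\bs)\bigr)\;\stackrel{\simeq}{\arr}\;\lim_{\substack{0\le k_0<\ldots<k_m\le d\\ m\ge0}}F\bigl(\nuc(L_{k_0}\ldots L_{k_m}\OO_X,X_\bs)\bigr).
\]
\end{theorem}

In other words, the cube $I\mapsto F(\nuc(\Ad_I))$ has zero total fiber. We check this one dimension of support at a time.

\ssec{The filtration by supports}

\sssec{}
Call an object $M$ of a $\qcoh(X)$-linear category \emph{$k$-pure} if $U_k\otimes M=0$ and $\Ga_{k-1}\otimes M=0$. Equivalently, $M\simeq E_k\otimes M$. For an algebra $R$ in $\CC$, define full subcategories
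\[
\nuc_{\le k}(R)=\{M\in\nuc(R):U_k\otimes M=0\},\qquad
\nuc_k(R)=\{M\in\nuc(R):M\text{ is $k$-pure}\}.
\]
They are retracts of $\nuc(R)$ in $\prl$, by means of $\Ga_k\otimes-$ and $E_k\otimes-$. We have $\nuc_{\le-1}(R)=0$ and $\nuc_{\le d}(R)=\nuc(R)$. Consider the sequence
\begin{equation}\label{eq-sequence}
\nuc_{\le k-1}(R)\;\hookrightarrow\;\nuc_{\le k}(R)\;\xrightarrow{\;U_{k-1}\otimes-\;}\;\nuc_k(R).
\end{equation}
The right adjoints of these two functors are $\Ga_{k-1}\otimes-$ and the inclusion, and both are continuous. The second functor is thus a localization whose kernel is the first term, so $\nuc_k(R)\simeq\nuc_{\le k}(R)/\nuc_{\le k-1}(R)$.

The key step is the following excision statement. It holds for arbitrary algebras.

\begin{proposition}\label{prop-excision}
Let $R\to R'$ be a map of algebras in $\CC$ which is inverted by $E_k\otimes-$. Then base change $\nuc_k(R)\to\nuc_k(R')$ is an equivalence.
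\end{proposition}

\sssec{Proof of Theorem \ref{thm-main}}
By Proposition \ref{prop-dualizable}, the terms of (\ref{eq-sequence}) are dualizable for $R=\Ad_I$. The base change functors between the categories $\nuc(\Ad_I)$ are $\qcoh(X)$-linear. So are their right adjoints, since these are continuous and commute with tensoring by perfect complexes. The adjunctions therefore restrict to each term of (\ref{eq-sequence}), and we get a cube of short exact sequences in $\prd$. Applying $F$ gives a fiber sequence of cubes
\[
F\bigl(\nuc_{\le k-1}(\Ad_\bullet)\bigr)\arr F\bigl(\nuc_{\le k}(\Ad_\bullet)\bigr)\arr F\bigl(\nuc_k(\Ad_\bullet)\bigr),\qquad 0\le k\le d.
\]
By Lemma \ref{lem-edges} and Proposition \ref{prop-excision}, all the edges $I\to I\cup\{k\}$ of the third cube are isomorphisms, so its total fiber is zero. The first two cubes thus have the same total fiber. Since $\nuc_{\le-1}=0$ and $\nuc_{\le d}=\nuc$, the total fiber of $F(\nuc(\Ad_\bullet))$ is zero. \qed

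\ssec{Proof of Proposition \ref{prop-excision}}

Let $M$ be a $k$-pure $R$-module, not necessarily nuclear, and put $M'=R'\otimes_RM$. Since $M\simeq E_k\otimes M$, the functor $-\otimes_RM$ inverts every map of $R$-modules that $E_k\otimes-$ inverts.

Applied to $R\to R'$, this shows that the unit $M\to M'$ is an isomorphism. Base change and restriction of scalars preserve $k$-pure modules, and restriction is conservative. So they are inverse equivalences between $k$-pure $R$-modules and $k$-pure $R'$-modules.

By (\ref{eq-linear}), the same remark applies to $\uhom(P,R)\to\uhom(P,R')$ for $P\in\CC^\omega$. It gives
\[
\uhom(P,R)\otimes_RM\;\stackrel{\simeq}{\arr}\;\uhom(P,R')\otimes_RM\;\simeq\;\uhom(P,R')\otimes_{R'}M'.
\]
Hence both vertical arrows in the commutative square
\[
\xymatrix{
\Hom\bigl(\OO,\uhom(P,R)\otimes_RM\bigr)\ar[r]\ar[d]&\Hom(P,M)\ar[d]\\
\Hom\bigl(\OO,\uhom(P,R')\otimes_{R'}M'\bigr)\ar[r]&\Hom(P,M')
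}
\]
are isomorphisms. The horizontal arrows are the maps (\ref{eq-nuclear}). So $M$ is nuclear over $R$ if and only if $M'$ is nuclear over $R'$, and the equivalence restricts to $\nuc_k(R)\simeq\nuc_k(R')$. \qed

\ssec{Descent for the nuclear categories}

The same two observations give the categorical statement of \cite{Kon}, section 3.4.

\begin{theorem}\label{thm-cats}
The cube $I\mapsto\nuc(\Ad_I)$ is a limit diagram in $\prl$ and in $\prd$.
\end{theorem}
\begin{proof}
Let $\LL=\lim_{I\ne\emptyset}\nuc(\Ad_I)$, computed in $\prl$, and let $\Phi\colon\nuc(\OO)\to\LL$ be the comparison functor. Its right adjoint $\Psi$ is a finite limit of the right adjoints of its components. So $\Psi$ is continuous, and hence $\qcoh(X)$-linear. The adjunction therefore restricts to $k$-pure objects, where $\Phi$ becomes $\nuc_k(\OO)\to\lim_{I\ne\emptyset}\nuc_k(\Ad_I)$. This is an equivalence, because the edges of $\nuc_k(\Ad_\bullet)$ in direction $k$ are equivalences. Thus the unit and counit are invertible on pure objects. Every object $M$ has a finite filtration $\Ga_k\otimes M$ with pure graded pieces $E_k\otimes M$, so $\Phi$ is an equivalence.

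The same formula for right adjoints shows that a continuous functor into $\LL$ is strongly continuous if its components are. The converse holds because the projections from $\LL\simeq\nuc(\OO)$ are strongly continuous. Hence $\LL$ is also the limit in $\prd$.
\end{proof}

\ssec{Other filtrations}

The choice of the subsets $S_k$ mattered only for the comparison with (\ref{eq-adeles}). Given any filtration $\emptyset=T_{-1}\subseteq T_0\subseteq\ldots\subseteq T_n=X$ by subsets closed under specialization, define $\La_k$ and $\Ad_I$ using $T_k$ in place of $S_k$. The proofs above show that $\nuc(\Ad_\bullet)$ is a limit cube in $\prl$ and in $\prd$, and that $F(\nuc(\Ad_\bullet))$ is a limit cube in $\E$.

This recovers the theorem of \cite{Kon}, section 3.5, which is stated for the rings $\bigotimes_{k\in I}\La_k\OO$. Indeed, for $I\ne\emptyset$ and $k>\max I$, the natural map $\Ad_I\otimes\La_k\OO\to\La_k\Ad_I$ is inverted by $\Ga_{T_k}\otimes-$. Both sides are $T_k$-complete, by Theorem \ref{thm-BK} applied on affine opens. So the map is invertible, and induction gives $\Ad_I\simeq\bigotimes_{k\in I}\La_k\OO$.

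\end{document}
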